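# A short proof of the non-abelian Hodge correspondence for compact Kähler klt spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Zhang, S. Zhang and X. Zhang established the non-abelian Hodge correspondence for compact Kähler klt spaces and for their regular loci. We give a short proof of both results, for semistable objects and mixed polarizations. We first degenerate the Higgs sheaf to a system of Hodge sheaves. The flat metrics on its stable pieces are then obtained from one compactness lemma and interior estimates. No heat flow, uniform Sobolev inequality or infinite-dimensional period domain is needed.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a connected compact Kähler klt space of dimension $n\ge2$. (In dimension one, $X$ is smooth.) An open subset is *big* if its complement is analytic of codimension at least 2. Resolutions of compact spaces are taken to be Kähler.

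A *quasi-étale cover* $\gamma:Y\to X$ is a finite surjection from a connected normal space that is étale over $X_{\rm reg}$. It is *maximally quasi-étale* if $\hat\pi_1(Y_{\rm reg})\to\hat\pi_1(Y)$ is an isomorphism. We write $E_Y=(\gamma^*E)^{\vee\vee}$.

A *polarization* is a tuple of Kähler forms $\omega_0,\dots,\omega_{n-2}$. Using orbifold Chern classes (§2.3), put
$$\Psi=\omega_1\wedge\dots\wedge\omega_{n-2},\qquad \Phi=\omega_0\wedge\Psi,\qquad \deg E=\widehat{\rm ch}_1(E)\cdot\Phi,\qquad \delta(E)=\widehat{\rm ch}_2(E)\cdot\Psi .$$

A *Higgs sheaf* is a reflexive coherent sheaf $E$ on $X$ with a Higgs field $\theta$ on $X_{\rm reg}$. Let $\mathrm{Higgs}_{X_{\rm reg}}$ be the category of Higgs sheaves that, for some polarization, are semistable with $\deg E=\delta(E)=0$. Let $\mathrm{Higgs}_X$ be the full subcategory of those that are locally free on $X$. Write $\mathrm{LSys}$ for complex local systems of finite rank.

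**Theorem.**

**(A)** *For every resolution $\pi:M\to X$, pullback is an equivalence $\mathrm{Higgs}_X\to\mathrm{Higgs}_M$. There is an equivalence $\mu_X:\mathrm{Higgs}_X\to\mathrm{LSys}_X$ with $\pi^*\mu_X=\mu_M\pi^*$ for every $\pi$, where $\mu_M$ is the classical correspondence.*

**(B)** *Every $E\in\mathrm{Higgs}_{X_{\rm reg}}$ is locally free on $X_{\rm reg}$, and its underlying smooth bundle there has a canonical flat connection $D_E$. The functor $\mu_{X_{\rm reg}}(E)=\ker D_E$ is an equivalence $\mathrm{Higgs}_{X_{\rm reg}}\to\mathrm{LSys}_{X_{\rm reg}}$. For every maximally quasi-étale cover $\gamma:Y\to X$, we have $E_Y\in\mathrm{Higgs}_Y$, and $\mu_Y(E_Y)$ extends $\gamma^*\mu_{X_{\rm reg}}(E)$.*

**(C)** *Under both equivalences, polystable objects correspond to semisimple ones. These conditions are unchanged by the pullbacks in* (A) *and* (B), *and all the categories are independent of the polarization. A flat bundle on $X_{\rm reg}$ is semisimple if and only if it has a pluriharmonic metric. This metric is unique up to flat automorphisms, and it induces the Higgs bundle given by* (B).

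### 1.2. Previous work

The smooth case is due to Corlette, Donaldson, Hitchin and Simpson (see [Co, Si1, Si2]). It was completed for semistable bundles on Kähler manifolds in [NZ]; see also [De]. Greb, Kebekus, Peternell and Taji treated projective klt varieties [GKPT2, GKPT3]. Stable sheaves without Higgs field on Kähler klt spaces are treated in [FO, GP], and related results for nef and big classes appear in [Ji].

The theorem above is due to Zhang, Zhang and Zhang [ZZZ2], and contains their main Theorems 1.3 and 1.7. Theirs is the only proof I know of. It has four main parts.

1. The Higgs field is extended to an orbifold modification. The revised version of [ZZZ1] does this with spectral covers and an extension theorem for 1-forms on them.
2. Hermitian–Yang–Mills flows are run for a degenerating family of metrics, and the limiting flow is studied on a non-compact manifold. This rests on the uniform Sobolev inequality of [GPSS], adapted to orbifolds in [FO].
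3. Harmonic bundles are descended from a resolution using Daniel's loop Hodge structures and the rational chain connectedness of the fibres.
4. Extensions are descended using orbifold Hodge theory, and the polarization is changed by an iterated Hodge index argument.

### 1.3. What is new

The proof is new, and it needs none of these four steps. It rests on two observations.

*It suffices to construct metrics on systems of Hodge sheaves.* For these, the poles of the Higgs field on a modification disappear after twisting the graded pieces. The resulting variations of Hodge structure extend over singular points by the maximum principle. This gives a structure theorem (Theorem 7), which implies both ascent to a resolution and descent from it.

*No global estimate for the metrics is needed.* For two metrics $k$ and $h$, the bounded endomorphism $(1+k^{-1}h)^{-1}$ satisfies the same kind of Chern–Weil identity as the projection onto a subsheaf. Rellich's theorem then gives one compactness lemma (Lemma 1). That lemma produces the degeneration, the openness of stability and the limiting metric.

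Several ideas are borrowed. Degeneration to systems of Hodge sheaves is due to Simpson [Si2, Si3]; see [La, LSZ] for higher dimensions. Extracting subsheaves from limits of metrics is due to Uhlenbeck and Yau [UY]. Descent through period maps appears in [GKPT1]. Lemma 6 follows a known argument, used in [IJZ, ZZZ2]. The use of the Grauert–Remmert extension theorem in this problem comes from [ZZZ2]. No result of [ZZZ2] is assumed.

## 2. Quoted results

Apart from textbook facts, everything in this section is also an input to [ZZZ2].

### 2.1. Compact Kähler manifolds

For a Higgs bundle with Hermitian metric $h$, put
$$D''=\bar\partial+\theta,\qquad D'_h=\partial_h+\theta^{*h},\qquad \Theta_h=i(D'_h+D'')^2 .$$
If $\Theta_h=0$, the bundle is *harmonic* and $h$ is *pluriharmonic*. For a compact Kähler manifold $M$, let $\mathcal H(M)$ be the category of Higgs bundles that are iterated extensions of harmonic ones.

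**(K1)** A Higgs bundle with vanishing real Chern classes that is semistable for one Kähler form lies in $\mathcal H(M)$ [NZ].

**(K2)** Every $V\in\mathcal H(M)$ has a canonical flat connection $D_V$ on its underlying smooth bundle. The functor $\mu_M(V)=\ker D_V$ is an equivalence $\mathcal H(M)\to\mathrm{LSys}_M$, and it is the identity on underlying bundle maps. One has $D_{g^*V}=g^*D_V$ for holomorphic maps $g$. Harmonic bundles correspond to semisimple local systems, with $D_V=D'_h+D''$. See [Si2, §3] and [De]. (Simpson writes $V$ as a harmonic bundle with $D''$ replaced by $D''+\xi$, where $D'_h\xi=0$. Then $D_V=D'_h+D''+\xi$.)

The Chern–Weil formula, applied to the harmonic pieces, gives the following.

**(K3)** Every $V\in\mathcal H(M)$ has vanishing real Chern classes. Its invariant subsheaves have degree $\le0$ with respect to any closed semipositive $(n-1,n-1)$-form.

### 2.2. Singular spaces

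**(S1)** Klt singularities are rational, so $X$ is Cohen–Macaulay and $R^1\pi_*\mathcal O_M=0$ for every resolution. They are quotient singularities outside codimension 3. Quasi-étale covers of $X$ are Kähler and klt. See [Fu, GK].

**(S2)** Holomorphic 1-forms on the regular locus of a klt space extend to any resolution [KS]. Hence locally free Higgs sheaves can be pulled back to resolutions.

**(S3)** For a resolution $M\to X$, the map $\pi_1(M)\to\pi_1(X)$ is an isomorphism [Ta]. By normality, the fundamental group of a big open set surjects onto $\pi_1(X)$.

**(S4)** A Galois maximally quasi-étale cover exists. On any maximally quasi-étale cover, local systems on big open sets extend to the whole space. See [GKP], and [FO, §2] for the analytic case.

**(S5)** On a normal space, meromorphic functions (Levi) and plurisubharmonic functions [GR] extend across analytic sets of codimension $\ge2$. If $U$ is Stein and Cohen–Macaulay and $T\subset U$ is analytic of codimension $\ge3$, then $H^1(U\setminus T,\mathcal O)=0$ [Sc].

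### 2.3. Orbifold models

We recall the construction that defines orbifold Chern classes [KO], [Ou, §2]. Given finitely many reflexive sheaves $E$ on $X$, there is an analytic set $T$ of codimension $\ge3$ with the following properties.

- $X\setminus T$ is an orbifold whose local groups act freely in codimension one. Reflexive pullback to the charts turns each $E$ into an orbifold vector bundle $\tilde E$.
- There are a compact Kähler orbifold $Z$ and a bimeromorphic morphism $f:Z\to X$ that is an isomorphism of orbifolds over $X\setminus T$. Each $\tilde E$ extends to a vector bundle $V$ on $Z$.

We call $Z$ a *model*, and regard $X^\circ=X_{\rm reg}\setminus T$ as an open subset of $Z$. For $j\le2$, one defines $\widehat{\rm ch}_j(E)\cdot\sigma={\rm ch}_j(V)\cdot f^*\sigma$.

If $A\subset X$ is analytic of codimension $>j$, then $H^{2n-2j}(X,\mathbb R)=H_c^{2n-2j}(X\setminus A,\mathbb R)$. So degrees can be computed over any big open set, and $\delta(E)$ depends only on $\tilde E$. For the same reason, these numbers are multiplied by $\deg\gamma$ under a quasi-étale cover $\gamma$, and they are the usual Chern numbers when $E$ is locally free.

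The direct image of a vector bundle on $Z$ is coherent, so the bundle has meromorphic frames locally over $X$. By Levi's theorem, its meromorphic sections over $X^\circ$ are therefore meromorphic on $Z$. Applying this to Plücker coordinates shows that the saturated subsheaves of $E$, of $V$ and of $V|_{X^\circ}$ correspond bijectively. This correspondence preserves degrees.

### 2.4. Analysis

**(H1)** Let $\Phi'$ be a closed, strictly positive $(n-1,n-1)$-form on a connected compact complex orbifold, and let $\nu$ be a volume form. A $\Phi'$-stable Higgs bundle has a metric with $\Theta_h\wedge\Phi'=\lambda\nu\,{\rm Id}$ for a constant $\lambda$.

This is the Donaldson–Uhlenbeck–Yau–Simpson theorem on compact Gauduchon orbifolds [ZZZ1, §3]; see also [Si1, Fa]. Apply it to the Hermitian metric $g$ with $g^{n-1}=\Phi'$, and change $h$ conformally to replace $g^n$ by $\nu$. We use nothing else from [ZZZ1].

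**(H2)** Let $P\in W^{1,2}_{\rm loc}$ be an orthogonal projection in a Hermitian holomorphic bundle on a complex manifold, with $(1-P)\bar\partial P=0$. Then $P$ is almost everywhere the projection onto a saturated coherent subsheaf [UY, Po].

**(H3)** Let $\alpha_0,\dots,\alpha_{n-2}$ be positive $(1,1)$-forms on $\mathbb C^n$. The Hermitian form $\xi\wedge\bar\xi\wedge\alpha_1\wedge\dots\wedge\alpha_{n-2}$ is positive definite on $(2,0)$-forms. It is negative definite on the $(1,1)$-forms satisfying $\xi\wedge\alpha_0\wedge\dots\wedge\alpha_{n-2}=0$ [Ti].

## 3. A compactness lemma

Fix a polarization, a model $Z$ and a Kähler form $\eta$ on $Z$. We omit $f^*$ from the notation. For $0\le\varepsilon\le1$, define $\Psi_\varepsilon$ and $\Phi_\varepsilon$ using the forms $\omega_{j,\varepsilon}=\omega_j+\varepsilon\eta$. Then $\Phi_\varepsilon-\Phi$ is semipositive and $O(\varepsilon)$, and $\Phi$ is strictly positive on $X^\circ$. Constants $C$ do not depend on $\varepsilon$.

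Let $(V,\theta)$ be a Higgs bundle on $Z$ with a fixed smooth metric $k$. For an $\operatorname{End}V$-valued 1-form $b$, set
$$|b|_\varepsilon^2=i\operatorname{tr}\big(b^{1,0}\wedge(b^{1,0})^*-b^{0,1}\wedge(b^{0,1})^*\big)\wedge\Phi_\varepsilon,\qquad \|b\|^2_\varepsilon=\int_{X^\circ}|b|^2_\varepsilon .$$

A *contraction* is a measurable Hermitian endomorphism $P$ of $V|_{X^\circ}$ with $0\le P\le1$. Define its *degree* by
$$d(P)=\sup_b\Big(\int\operatorname{tr}(P\Theta_k)\wedge\Phi-\|b\|_0^2\Big)\in[-\infty,C].$$
The supremum is over all $b$ with $\|b\|_0<\infty$ that satisfy, as distributions on $X^\circ$,
$$D''P=P^{1/2}\,b\,(1-P)^{1/2}.\tag{1}$$
For any such $b$,
$$\int\operatorname{tr}(P\Theta_k)\wedge\Phi_\varepsilon-\|b\|_\varepsilon^2\le d(P)+C\varepsilon.\tag{2}$$

For example, let $P_S$ be the orthogonal projection onto a saturated invariant subsheaf $S\subset V$. Then $b=D''P_S$ is the solution of (1) of least norm. By the Chern–Weil formula, the left side of (2) equals $2\pi c_1(S)\cdot\Phi_\varepsilon$. (To see this, blow up so that $S$ becomes a subbundle.) Hence
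$$d(P_S)=2\pi\deg S,\qquad 2\pi c_1(S)\cdot\Phi_\varepsilon\le d(P_S)+C\varepsilon.\tag{3}$$

**Lemma 1.**

(a) *A sequence of contractions with degrees bounded below has a subsequence converging almost everywhere. If $P_j\to P$ almost everywhere, then $d(P)\ge\limsup d(P_j)$.*

(b) *A projection $P$ with $d(P)>-\infty$ equals $P_S$ for a saturated invariant subsheaf $S\subset V$.*

*Proof.* (a) Suppose $d(P_j)\ge-C$, and choose $b_j$ within $1/j$ of the supremum. Then $\|b_j\|_0$ is bounded. By (1), $\bar\partial P_j$ and its adjoint $\partial_kP_j$ are bounded in $L^2_{\rm loc}(X^\circ)$. By Rellich's theorem, along a subsequence $P_j\to P$ almost everywhere and $b_j\rightharpoonup b$ weakly.

The square roots in (1) converge boundedly almost everywhere, so (1) passes to the limit. The curvature integral converges by dominated convergence, and $\|b\|_0\le\liminf\|b_j\|_0$. Applying this to a subsequence that realizes the $\limsup$ proves the second assertion.

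(b) Equation (1) gives $P\in W^{1,2}_{\rm loc}$, $(1-P)\bar\partial P=0$ and $(1-P)\theta P=0$. Apply (H2) on $X^\circ$, and extend the subsheaf by §2.3. ∎

Metrics also give contractions.

**Lemma 2.** *Let $h=k(s\,\cdot,\cdot)$ be a smooth metric on $V$. Put $P=(1+s)^{-1}$ and define $b$ by* (1). *Then*
$$\int\operatorname{tr}(P\Theta_k)\wedge\Phi_\varepsilon-\|b\|^2_\varepsilon=\int\operatorname{tr}(P\Theta_h)\wedge\Phi_\varepsilon .$$

*Proof.* We have $D'_h=D'_k+s^{-1}D'_ks$, and so
$$\Theta_h=\Theta_k+iD''(s^{-1}D'_ks).\tag{4}$$
From $s=P^{-1}-1$ we get $s^{-1}D'_ks=-(1-P)^{-1}(D_k'P)P^{-1}$. Since $\Phi_\varepsilon$ is closed, Stokes' theorem gives
$$\int\operatorname{tr}\big(P(\Theta_k-\Theta_h)\big)\wedge\Phi_\varepsilon=-i\int\operatorname{tr}\big(P^{-1}D''P\wedge(1-P)^{-1}D_k'P\big)\wedge\Phi_\varepsilon .$$
Taking adjoints in (1) gives $(1-P)^{-1/2}(D'_kP)P^{-1/2}=(b^{0,1})^*-(b^{1,0})^*$. So the right side is $\|b\|_\varepsilon^2$. ∎

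## 4. Degeneration to Hodge systems

A *Hodge system* is a graded Higgs sheaf $Q=\bigoplus Q^p$ with $\theta Q^p\subset Q^{p-1}\otimes\Omega^1$.

A finite filtration $E=F^0\supseteq F^1\supseteq\dots\supseteq0$ of a Higgs sheaf by saturated subsheaves is *transversal* if $\theta F^p\subset F^{p-1}\otimes\Omega^1$ on $X_{\rm reg}$ for $p\geq1$. The torsion-free sheaf $\operatorname{gr}E=\bigoplus F^p/F^{p+1}$ then has an induced Higgs field of degree $-1$. Intersecting a subsheaf with the $F^p$ shows:

**(G)** Every invariant subsheaf of $E$ gives a graded invariant subsheaf of $\operatorname{gr}E$ with the same rank and degree.

**Proposition 3.** *Let $E$ be a semistable Higgs sheaf of degree zero. There are a transversal filtration of $E$ and a chain*
$$0=G_0\subset G_1\subset\dots\subset G_l=\operatorname{gr}E$$
*of saturated graded invariant subsheaves such that each $Q_j=(G_j/G_{j-1})^{\vee\vee}$ has degree zero and is stable as a Higgs sheaf.*

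*Proof.* We first show that $w(F)=\sum_{p\ge1}\deg F^p$ attains a maximum on transversal filtrations.

If $F^p=F^{p-1}$, then $F^p$ is invariant, so $\deg F^p\le0$. Deleting this term preserves transversality and does not decrease $w$. Hence we may restrict to filtrations with $F^r=0$, where $r=\operatorname{rk}E$.

Apply §3 to a bundle $V$ extending $\tilde E$, equipped with the *zero* Higgs field. Degrees of subsheaves are bounded above. So along a maximizing sequence, each $\deg F^p$ is also bounded below. By Lemma 1, along a subsequence the projections onto the $F^p$ converge almost everywhere to projections $P^p$ onto saturated subsheaves, and the degrees do not drop. The pointwise conditions
$$(1-P^{p-1})P^p=0,\qquad(1-P^{p-1})\theta P^p=0$$
pass to the limit. Thus a maximizer $F$ exists.

Let $H=\bigoplus H^p\subset\operatorname{gr}E$ be saturated, graded and invariant. Following [Si3], put $F'^0=E$ and let $F'^{p+1}$ be the preimage of $H^p$ in $F^p$. This filtration is transversal because $H$ is invariant, and $w(F')=w(F)+\deg H$. Hence $\deg H\le0$.

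Now take a maximal chain $G_j$ of saturated graded invariant subsheaves of degree zero. Every graded invariant subsheaf of $Q_j$ of intermediate rank has negative degree. By (G), applied to the filtration $\bigoplus_{q\ge p}Q_j^q$, the same holds for all invariant subsheaves of intermediate rank. ∎

## 5. Stable Hodge systems

A *variation* (of polarized complex Hodge structure) on a manifold is a locally free Hodge system with a pluriharmonic metric for which the grading is orthogonal. The summands $Q^p$ are its *Hodge bundles*.

**Proposition 4.** *Let $Q$ be a stable Hodge system of degree zero on $X$. Then $\delta(Q)\le0$. If $\delta(Q)=0$, then $Q$ is a variation on a big open subset of $X_{\rm reg}$.*

*Proof.* **Step 1: removing the poles.** Choose a model $Z$ with bundles $V^p$ extending the $\tilde Q^p$. The Higgs field is holomorphic over $X\setminus T$ by Hartogs' theorem in the charts, and it is meromorphic on $Z$ by §2.3. So it maps $V^p$ to $V^{p-1}\otimes\Omega^1_Z(B)$ for some effective divisor $B$ supported over $T$.

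It follows that $\theta$ is holomorphic on
$$V=\bigoplus_pV^p(-pB).$$
This bundle still extends $\tilde Q$. Hence it is $\Phi$-stable of degree zero, and ${\rm ch}_2(V)\cdot\Psi=\delta(Q)$. Let $r$ be its rank, and apply §3 to $(V,\theta)$. By Lemma 1(b) and (3):

$(*)$ *The only projections with $d\ge0$ are $0$ and $1$.*

**Step 2: the metrics $h_\varepsilon$.** The bundle $V$ is $\Phi_\varepsilon$-stable for small $\varepsilon>0$. Otherwise, along a sequence $\varepsilon\to0$, (3) would give projections of a fixed intermediate rank with $d\ge-C\varepsilon$. By Lemma 1(a), a limit of these would contradict $(*)$.

By (H1), there are metrics $h_\varepsilon$ such that
$$R_\varepsilon=\Theta_{h_\varepsilon}-\lambda_\varepsilon\omega_{0,\varepsilon}{\rm Id}\quad\text{satisfies}\quad R_\varepsilon\wedge\Phi_\varepsilon=0.\tag{5}$$
Taking the trace and integrating gives $\lambda_\varepsilon=O(\varepsilon)$.

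Solutions of (5) are unique up to scale. Indeed, Lemma 2 applied to two solutions gives $D''P=0$, so $P$ is scalar by stability. For $|t|=1$, the automorphism $\bigoplus t^p$ conjugates $\theta$ to $t^{-1}\theta$, and this change does not affect (5). The automorphism also preserves $\det h_\varepsilon$, so it preserves $h_\varepsilon$. Thus the grading is $h_\varepsilon$-orthogonal.

By (H3), the form $-\operatorname{tr}(R_\varepsilon\wedge R_\varepsilon)\wedge\Psi_\varepsilon$ is nonnegative on $Z$. On each compact subset of $X^\circ$ it dominates $c\,|R_\varepsilon|_{h_\varepsilon,\eta}^2\,\eta^n$, with $c>0$ independent of $\varepsilon$. By Chern–Weil theory, its integral is
$$-8\pi^2\delta(Q)+O(\varepsilon).$$
This proves $\delta(Q)\le0$. From now on assume $\delta(Q)=0$. Then
$$|\Theta_{h_\varepsilon}|_{h_\varepsilon,\eta}\to0\quad\text{in }L^2_{\rm loc}(X^\circ).\tag{6}$$

**Step 3: convergence almost everywhere.** Write $h_\varepsilon=k(s_\varepsilon\cdot,\cdot)$ and $P_\varepsilon=(1+s_\varepsilon)^{-1}$. Rescale $h_\varepsilon$ so that $\operatorname{tr}P_\varepsilon$ has mean $r/2$ with respect to $\eta^n$.

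For $t>0$, the metric $th_\varepsilon$ also solves (5). Its contraction is $\phi_t(P_\varepsilon)$, where
$$\phi_t(x)=\frac{x}{x+t(1-x)} .$$
Lemma 2, (2) and (5) give $d(\phi_t(P_\varepsilon))\ge-C\varepsilon$. By Lemma 1(a), along a sequence $\varepsilon\to0$ we have $P_\varepsilon\to P$ almost everywhere, and $d(\phi_t(P))\ge0$ for every $t$.

As $t\to0$, $\phi_t(P)$ tends to the projection onto $\operatorname{im}P$. As $t\to\infty$, it tends to the projection onto $\ker(1-P)$. Both projections have $d\ge0$, so each is $0$ or $1$ by $(*)$. The normalization excludes $P\equiv0$ and $P\equiv1$. Hence $0<P<1$ almost everywhere. Thus $s_\varepsilon$ converges almost everywhere to the positive definite endomorphism $s=P^{-1}-1$.

**Step 4: interior bounds.** Multiplying (4) by $s_\varepsilon$ and taking the trace gives the pointwise identity
$$i\partial\bar\partial\operatorname{tr}s_\varepsilon\wedge\Phi_\varepsilon=|(D''s_\varepsilon)s_\varepsilon^{-1/2}|^2_\varepsilon+\operatorname{tr}\big(s_\varepsilon(\Theta_k-\Theta_{h_\varepsilon})\big)\wedge\Phi_\varepsilon .$$
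Apply it to $V\oplus V^\vee$ and use Cauchy–Schwarz, as in [Si1, Lemma 3.1]. For $u_\varepsilon=1+\log(\operatorname{tr}s_\varepsilon+\operatorname{tr}s_\varepsilon^{-1})\ge1$, we get
$$i\partial\bar\partial u_\varepsilon\wedge\Phi_\varepsilon\ge-C\eta^n\quad\text{on }Z.\tag{7}$$

Multiply (7) by $1-u_\varepsilon^{-1/2}\in[0,1]$ and integrate by parts. With $v_\varepsilon=u_\varepsilon^{1/4}$, this gives
$$\int_Z i\partial v_\varepsilon\wedge\bar\partial v_\varepsilon\wedge\Phi_\varepsilon\le C.$$
Let $U\Subset X^\circ$ be a coordinate ball, and let $m_\varepsilon$ be the mean of $v_\varepsilon$ on $U$. By the Poincaré inequality, $v_\varepsilon-m_\varepsilon$ is bounded in $L^2(U)$. Since $v_\varepsilon$ has a finite limit almost everywhere, Fatou's lemma shows that $m_\varepsilon$ is bounded. So $\int_Uu_\varepsilon^{1/2}$ is bounded.

The operators in (7) are uniformly elliptic on $U$. The local maximum principle [GT, Theorem 9.20] bounds a subsolution in the interior in terms of the integral of any positive power of it. Therefore $s_\varepsilon$ and $s_\varepsilon^{-1}$ are locally uniformly bounded on $X^\circ$.

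**Step 5: the limit.** The $P_\varepsilon$ are bounded in $W^{1,2}_{\rm loc}$, so by Step 4 the same holds for $s_\varepsilon$. Hence $s_\varepsilon^{-1}D'_ks_\varepsilon\rightharpoonup s^{-1}D'_ks$ in $L^2_{\rm loc}$. By (4) and (6), the metric $h=k(s\,\cdot,\cdot)$ satisfies $\Theta_h=0$ as a distribution.

In a holomorphic frame, the $(1,1)$-part of this equation is
$$\bar\partial(h^{-1}\partial h)=-[\theta,\theta^{*h}].$$
Suppose $h\in W^{m,q}_{\rm loc}$ for all $q<\infty$, which is true for $m=0$. Since $h^{\pm1}$ are locally bounded, the right side lies in the same spaces. As $\bar\partial$ is elliptic on $(1,0)$-forms, so does $h^{-1}\partial h$. Since $h$ is Hermitian, it follows that $h\in W^{m+1,q}_{\rm loc}$ for all $q<\infty$.

Thus $h$ is smooth and pluriharmonic on $X^\circ$. The grading remains orthogonal in the limit. ∎

## 6. Two extension lemmas

Let $v$ be a flat section of a harmonic bundle. Then $\partial_hv=-\theta v$ and $\bar\partial v=-\theta^*v$, so $\partial|v|^2=-2\langle\theta v,v\rangle$. Differentiating again gives, for a $(1,0)$-vector $\xi$,
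$$\partial\bar\partial|v|^2(\xi,\bar\xi)=2|\theta(\xi)v|^2+2|\theta(\xi)^*v|^2 .\tag{8}$$
In particular, $|v|^2$ is plurisubharmonic.

We recall Griffiths' description of variations [Si1, §8]. The Hermitian form $q=\bigoplus(-1)^ph|_{Q^p}$ is flat. The Hodge filtration $\mathcal F^p=\bigoplus_{j\ge p}Q^j$ is holomorphic in the flat bundle, and $\mathcal F^p/\mathcal F^{p+1}=Q^p$. In a flat frame, the filtration is a holomorphic map $\varphi$ to the open set $\mathcal D$ of $q$-polarized flags in a flag manifold, and $d\varphi$ is given by $\theta$. Conversely, a holomorphic map to $\mathcal D$ satisfying Griffiths transversality defines a variation.

**Lemma 5.** *Let $L$ be a local system on a normal space $Y$. Suppose that $L$ underlies a variation on a big open set $Y^\circ\subset Y_{\rm reg}$. Then the Hodge filtration extends to a filtration of $L\otimes\mathcal O_Y$ by subbundles, and its pullback to any resolution defines a variation.*

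*Proof.* The claim is local, so let $L=\mathbb C^r$. It suffices to extend $\varphi:Y^\circ\to\mathcal D$ to a holomorphic map $Y\to\mathcal D$.

By (8) and (S5), the matrix of $h$ is locally bounded on $Y$. Since $\det h=|\det q|$ is constant, $h^{-1}$ is locally bounded too. The flags in $\mathcal D$ with $C^{-1}\le h\le C$ form a compact set, as one sees by taking limits of adapted orthonormal bases. So, after shrinking $Y$, the image of $\varphi$ is relatively compact in $\mathcal D$.

By Levi's theorem, $\varphi$ is meromorphic on $Y$ as a map to the flag manifold. It therefore becomes holomorphic on some resolution $\tau:Y'\to Y$. By continuity, it takes values in $\mathcal D$ and defines a variation on $Y'$.

The fibres of $\tau$ are compact and connected, so each plurisubharmonic function $|v|^2$ is constant on them. By (8), $\theta(\xi)=0$ for every $\xi$ tangent to the smooth locus of a reduced fibre. Hence $\varphi$ is constant on the fibres. It descends to $Y$ by normality. ∎

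**Lemma 6.** *Let $F$ be a saturated subsheaf of a reflexive sheaf $E$ on $X$, and let $Q=(E/F)^{\vee\vee}$. Then*
$$\delta(E)\le\delta(F)+\delta(Q).$$
*Suppose that equality holds, and that $F_Y$ and $Q_Y$ are locally free on a quasi-étale cover $\gamma:Y\to X$. Then $0\to F_Y\to E_Y\to Q_Y\to0$ is exact.*

*Proof.* Choose $T$ as in §2.3 for the three sheaves. By reflexivity, there is an exact sequence
$$0\to\tilde F\to\tilde E\to\tilde Q\to\mathcal C\to0$$
on the orbifold $X\setminus T$, where $\mathcal C$ is supported in codimension $\ge2$. Since $\mathcal C$ has projective dimension $\le2$, its support $\Sigma$ is empty or of pure codimension 2. By Remmert–Stein, the closure of $\Sigma$ in $X$ is analytic. Let $\Sigma_a$ be the components of $\Sigma$. We claim that
$${\rm ch}_2(\tilde F)-{\rm ch}_2(\tilde E)+{\rm ch}_2(\tilde Q)=\sum m_a[\Sigma_a],\qquad m_a>0.$$

The complex of bundles is exact off $\Sigma$. So the left side is the image of its local Chern character in $H^4_\Sigma(X\setminus T,\mathbb R)=\bigoplus\mathbb R[\Sigma_a]$. Each coefficient can be read off in a chart near a general point of $\Sigma_a$, where it is the generic length of $\mathcal C$ [AH]. Passing to the quotient changes it by a positive factor. This proves the claim.

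Since $\int_{\Sigma_a}\Psi>0$, the inequality follows, and equality forces $\mathcal C=0$.

Assume $\mathcal C=0$. Over a chart $W/G$ of $X\setminus T$, with $W$ a ball, each component of $Y$ is $W/G'$ for a subgroup $G'\subset G$. Taking $G'$-invariants is exact, so our sequence is exact on $Y\setminus\gamma^{-1}T$.

Let $U\subset Y$ be a Stein open set on which $F_Y$ and $Q_Y$ are free. By (S1) and (S5), $H^1(U\setminus\gamma^{-1}T,F_Y)=0$. So the sequence splits on $U\setminus\gamma^{-1}T$. By reflexivity, the splitting $E_Y\cong F_Y\oplus Q_Y$ extends to $U$. ∎

## 7. The structure theorem

**Theorem 7.** *Let $E$ be a semistable Higgs sheaf of degree zero on $X$. Then $\delta(E)\le0$. Suppose $\delta(E)=0$. Let $Y\to X$ be a maximally quasi-étale cover and $\rho:N\to Y$ a resolution. Then:*

1. *$E_Y$ is locally free.*
2. *As a holomorphic bundle, $\rho^*E_Y$ is an iterated extension of Hodge bundles of variations on $N$.*
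3. *As a Higgs bundle, $\rho^*E_Y$ lies in $\mathcal H(N)$.*

*Proof.* Take $F^\bullet$, $G_j$ and $Q_j=\bigoplus_p Q_j^p$ from Proposition 3. The preimages of the $G_j^p$ in $F^p$ refine $F^\bullet$ to a filtration of $E$ by saturated subsheaves. The reflexive hulls of its successive quotients are the $Q_j^p$. Lemma 6 and Proposition 4 give
$$\delta(E)\le\sum_j\delta(Q_j)\le0 .$$

Suppose $\delta(E)=0$. Then equality holds in each use of Lemma 6, and each $Q_j$ is a variation on a big open set. Pull these variations back to $Y$. Their local systems extend to $Y$ by (S4). By Lemma 5 and reflexivity, each $(Q^p_j)_Y$ is locally free, and $\rho^*(Q_j)_Y$ is a variation on $N$.

Now apply the second part of Lemma 6 along the refined filtration. It shows that $E_Y$ is an iterated extension of the bundles $(Q_j^p)_Y$. This proves 1 and 2.

By (S2), $V=\rho^*E_Y$ is a Higgs bundle. The subbundles $\rho^*F^p_Y$ form a transversal filtration, since they do so on a dense open set. The Higgs bundle $\operatorname{gr}V$ is an iterated extension of the harmonic bundles $\rho^*(Q_j)_Y$, so it lies in $\mathcal H(N)$. By (K3) and (G), $V$ has vanishing Chern classes and is semistable for any Kähler form on $N$. Then (K1) gives 3. ∎

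The converse is elementary.

**Lemma 8.** *Let $E$ be a Higgs sheaf on $X$, and let $g:N\to X$ be a generically finite surjection from a compact Kähler manifold. Suppose that some $V\in\mathcal H(N)$ agrees with $g^*E$ over a big open subset of $X$. Then $E$ is semistable of degree zero for every polarization.*

*In particular, suppose that $E_Y$ is locally free and $\rho^*E_Y\in\mathcal H(N)$, for some quasi-étale cover $Y$ and resolution $\rho:N\to Y$. Then $E\in\mathrm{Higgs}_{X_{\rm reg}}$, for every polarization.*

*Proof.* An invariant subsheaf $S\subset E$ induces an invariant subsheaf $S'\subset V$ that agrees with $g^*S$ over a big open set. By §2.3 and (K3),
$$\deg g\cdot\deg S=c_1(S')\cdot g^*\Phi\le0,$$
with equality for $S=E$. In the second situation, §2.3 and (K3) also show that the orbifold Chern classes of $E$ vanish. ∎

## 8. Proof of the Theorem

Theorem 7 and Lemma 8 show that $\mathrm{Higgs}_{X_{\rm reg}}$ and $\mathrm{Higgs}_X$ do not depend on the polarization. Applied to a manifold $M$, with $Y=N=M$, they give $\mathrm{Higgs}_M=\mathcal H(M)$.

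### Proof of (A)

*Ascent.* Let $E\in\mathrm{Higgs}_X$. Choose a maximally quasi-étale cover $Y$ and a resolution $\rho:N\to Y$ that admits a map $g:N\to M$ over $X$. By Theorem 7,
$$g^*\pi^*E=\rho^*E_Y\in\mathcal H(N).$$
Since $g^*$ is injective on real cohomology, $\pi^*E$ has vanishing Chern classes. It is semistable by Lemma 8 applied on $M$. So $\pi^*E\in\mathrm{Higgs}_M$.

*Descent.* Let $V\in\mathrm{Higgs}_M$. By Theorem 7 applied on $M$, the bundle $V$ is an iterated extension of Hodge bundles of variations on $M$. By (S3), the local systems of these variations come from $X$. The map $\pi$ is an isomorphism over a big open set, so Lemma 5 shows that their Hodge bundles are pullbacks of vector bundles on $X$.

For a small Stein open set $U\subset X$, these Hodge bundles are trivial on $\pi^{-1}U$. Also $H^1(\pi^{-1}U,\mathcal O)=0$ by (S1). Hence $V$ is trivial on $\pi^{-1}U$. So $E=\pi_*V$ is locally free and $V=\pi^*E$. The Higgs field descends to a big open set and extends to $X_{\rm reg}$ by Hartogs' theorem. By Lemma 8, $E\in\mathrm{Higgs}_X$.

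Finally, $\pi^*$ is fully faithful because $\pi_*\mathcal O_M=\mathcal O_X$. So it is an equivalence.

*The functor $\mu_X$.* Choose $\pi$ to be an isomorphism over $X_{\rm reg}$. By (K2) and (S3), $\mu_X=(\pi^*)^{-1}\mu_M\pi^*$ is an equivalence. Explicitly, let $D_E$ be the restriction of $D_{\pi^*E}$ to $X_{\rm reg}$. Then $\mu_X(E)$ is the unique extension of $\ker D_E$ to $X$.

Any two resolutions are dominated by a third. By the pullback property in (K2), $D_E$ is therefore independent of $\pi$, and $\pi^*\mu_X=\mu_M\pi^*$ holds for every resolution. This proves (A).

Let $u:X'\to X$ be a quasi-étale cover, for example an automorphism. Choose a resolution of $X'$ that maps to $M$. The same pullback property, together with Lemma 8, gives $u^*E\in\mathrm{Higgs}_{X'}$ and
$$D_{u^*E}=u^*D_E\quad\text{over }X_{\rm reg}.\tag{9}$$

### Proof of (B)

Fix a Galois maximally quasi-étale cover $\gamma:Y\to X$ with group $\Gamma$. By Theorem 7 and Lemma 8, a Higgs sheaf $E$ lies in $\mathrm{Higgs}_{X_{\rm reg}}$ if and only if $E_Y\in\mathrm{Higgs}_Y$. In that case $E$ is locally free on $X_{\rm reg}$, where $\gamma$ is étale. By (9), the connection $D_{E_Y}$ is $\Gamma$-invariant. It descends to a flat connection $D_E$ on $E|_{X_{\rm reg}}$. If $E$ is locally free on $X$, this agrees with the previous $D_E$, again by (9).

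Higgs morphisms and flat maps both extend from big open subsets of $Y$. So, by (A) for $Y$, a smooth bundle map over $X_{\rm reg}$ is a Higgs morphism if and only if it is flat. Hence $\mu_{X_{\rm reg}}$ is fully faithful.

Let $L\in\mathrm{LSys}_{X_{\rm reg}}$. By (S4), $\gamma^*L$ extends to a $\Gamma$-equivariant local system on $Y$. By (A) and (9), this extension is $\mu_Y(E')$ for a $\Gamma$-equivariant $E'\in\mathrm{Higgs}_Y$. Then $E=(\gamma_*E')^\Gamma$ is a Higgs sheaf with $E_Y=E'$, and $\mu_{X_{\rm reg}}(E)=L$. So $\mu_{X_{\rm reg}}$ is an equivalence.

Let $\gamma':Y'\to X$ be any other maximally quasi-étale cover. Then $E_{Y'}\in\mathrm{Higgs}_{Y'}$ by Theorem 7 and Lemma 8. Applying (9) to a quasi-étale cover dominating both $Y$ and $Y'$ gives $D_{E_{Y'}}=\gamma'^*D_E$. This proves (B), and shows that $D_E$ does not depend on $Y$.

### Proof of (C)

*Polystability.* Fix any polarization, and let $E\in\mathrm{Higgs}_{X_{\rm reg}}$. Let $F\subset E$ be a saturated invariant subsheaf of degree zero. Both $F$ and $Q=(E/F)^{\vee\vee}$ are semistable of degree zero. Theorem 7 gives $\delta(F),\delta(Q)\le0$, while Lemma 6 gives $\delta(F)+\delta(Q)\ge0$. So $F\in\mathrm{Higgs}_{X_{\rm reg}}$.

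By (B), such subsheaves $F$ therefore correspond exactly to the local subsystems of $\mu_{X_{\rm reg}}(E)$. Hence $E$ is stable if and only if its local system is irreducible, and polystable if and only if its local system is semisimple.

Semisimplicity of a complex representation is unchanged by composing with a surjection of groups, or by restricting to a subgroup of finite index. By (S3), this gives the statement for $\mu_X$ and the compatibility with pullbacks.

*Pluriharmonic metrics.* By (S5), plurisubharmonic functions on a big open subset of $X$ or $Y$ are constant. So, by (8), a flat section of a harmonic bundle on such a set is killed by $\theta$ and $\theta^*$, and hence by $\partial_h$ and $\bar\partial$.

Apply this to Hom bundles. A flat map between harmonic bundles then commutes with all four operators, and its adjoint is flat. In particular, two pluriharmonic metrics $h,h'$ on one flat bundle induce the same four operators, and $h^{-1}h'$ is flat. This proves uniqueness.

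Suppose $L=\mu_{X_{\rm reg}}(E)$ is semisimple. By (K2) on a resolution of $Y$, the flat bundle $\gamma^*L$ has a pluriharmonic metric that induces the Higgs bundle $\gamma^*E$ over $X_{\rm reg}$. Its $\Gamma$-translates induce the same four operators. Their sum is therefore pluriharmonic, and it descends to $L$.

Conversely, suppose $L$ has a pluriharmonic metric. An irreducible $L'\subset L$ has one too, by the previous paragraph. So the inclusion $L'\to L$ has a flat adjoint, and $L=L'\oplus L'^\perp$ as harmonic bundles. By induction on the rank, $L$ is semisimple. ∎

## References

[AH] M. F. Atiyah, F. Hirzebruch, *Analytic cycles on complex manifolds*, Topology 1 (1962).

[Co] K. Corlette, *Flat G-bundles with canonical metrics*, J. Differential Geom. 28 (1988).

[De] Y. Deng, *A note on the Simpson correspondence for semistable Higgs bundles*, Pure Appl. Math. Q. 17 (2021).

[Fa] M. Faulk, *Hermitian-Einstein metrics on stable vector bundles over compact Kähler orbifolds*, arXiv:2202.08885.

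[FO] X. Fu, W. Ou, *Orbifold Bogomolov-Gieseker inequalities on compact Kähler varieties*, arXiv:2511.03530.

[Fu] O. Fujino, *Minimal model program for projective morphisms between complex analytic spaces*, arXiv:2201.11315.

[GK] P. Graf, T. Kirschner, *Finite quotients of three-dimensional complex tori*, Ann. Inst. Fourier 70 (2020).

[GKP] D. Greb, S. Kebekus, T. Peternell, *Étale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties*, Duke Math. J. 165 (2016).

[GKPT1] D. Greb, S. Kebekus, T. Peternell, B. Taji, *The Miyaoka-Yau inequality and uniformisation of canonical models*, Ann. Sci. Éc. Norm. Supér. 52 (2019).

[GKPT2] D. Greb, S. Kebekus, T. Peternell, B. Taji, *Nonabelian Hodge theory for klt spaces and descent theorems for vector bundles*, Compos. Math. 155 (2019).

[GKPT3] D. Greb, S. Kebekus, T. Peternell, B. Taji, *Harmonic metrics on Higgs sheaves and uniformization of varieties of general type*, Math. Ann. 378 (2020).

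[GP] H. Guenancia, M. Păun, *A complex analytic approach to orbifold Chern classes on singular varieties and its applications*, arXiv:2601.08627.

[GPSS] B. Guo, D. H. Phong, J. Song, J. Sturm, *Sobolev inequalities on Kähler spaces*, arXiv:2311.00221.

[GR] H. Grauert, R. Remmert, *Plurisubharmonische Funktionen in komplexen Räumen*, Math. Z. 65 (1956).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[IJZ] M. Iwai, S. Jinnouchi, S. Zhang, *The Miyaoka-Yau inequality for singular varieties with big canonical or anticanonical divisors*, arXiv:2507.08522.

[Ji] S. Jinnouchi, *The Kobayashi-Hitchin correspondence for nef and big classes*, arXiv:2603.10312.

[KO] J. Kollár, W. Ou, *Orbifold modifications of complex analytic spaces*, arXiv:2512.20708.

[KS] S. Kebekus, C. Schnell, *Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities*, J. Amer. Math. Soc. 34 (2021).

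[La] A. Langer, *Semistable modules over Lie algebroids in positive characteristic*, arXiv:1311.2794.

[LSZ] G. Lan, M. Sheng, K. Zuo, *Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups*, J. Eur. Math. Soc. 21 (2019).

[NZ] Y. Nie, X. Zhang, *A note on semistable Higgs bundles over compact Kähler manifolds*, Ann. Global Anal. Geom. 48 (2015).

[Ou] W. Ou, *Orbifold Chern classes and Bogomolov-Gieseker inequalities*, arXiv:2512.22273.

[Po] D. Popovici, *A simple proof of a theorem by Uhlenbeck and Yau*, Math. Z. 250 (2005).

[Sc] G. Scheja, *Fortsetzungssätze der komplex-analytischen Cohomologie und ihre algebraische Charakterisierung*, Math. Ann. 157 (1964).

[Si1] C. Simpson, *Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988).

[Si2] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992).

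[Si3] C. Simpson, *Iterated destabilizing modifications for vector bundles with connection*, arXiv:0812.3472.

[Ta] S. Takayama, *Local simple connectedness of resolutions of log-terminal singularities*, Internat. J. Math. 14 (2003).

[Ti] V. A. Timorin, *The mixed Hodge-Riemann bilinear relations in the linear situation*, Funct. Anal. Appl. 32 (1998).

[UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian-Yang-Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).

[ZZZ1] C. Zhang, S. Zhang, X. Zhang, *The Miyaoka-Yau inequality for minimal Kähler klt spaces*, arXiv:2503.13365.

[ZZZ2] C. Zhang, S. Zhang, X. Zhang, *Non-abelian Hodge correspondence over singular Kähler spaces*, arXiv:2601.13071.
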